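\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\G}{\mathcal G}

\title[Cohen--Macaulay canonical bases]{Two-parameter quantum algebras, Hodge filtrations and Cohen--Macaulay canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-dual Cohen--Macaulay module on Lusztig's nilpotent variety is attached, by means of the Hodge filtration, to each canonical basis element of a quantum algebra of symmetric type. Up to a determinant, these modules do not depend on the orientation of the quiver. The cohomology of an explicit family of Koszul complexes is decomposed into them, with the canonical basis giving the multiplicities. The two parameters of Fan and Li correspond to the internal and cohomological gradings. The equivariant character of every graded piece of the Hodge filtration on every canonical basis $\mathcal D$-module is computed.
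\end{abstract}

\maketitle

\section{Introduction}

Lusztig's construction of the canonical basis \cite{L91,L93} realizes half of a quantum group by perverse sheaves on spaces of quiver representations. Fan and Li \cite{FL} asked what is gained by remembering the mixed structure of these sheaves. They showed that the Tate twist supplies the second parameter of a two-parameter quantum algebra $\mathfrak f$. They also showed that $\mathfrak f$ is a cocycle twist of Lusztig's algebra $\mathbf f$. Thus the weight of a simple object carries no information beyond a normalization.

Over the complex numbers the mixed structure has a second ingredient, the Hodge filtration. Its associated graded is a coherent sheaf on the space of representations of the preprojective algebra. In this paper we determine these sheaves for the whole canonical basis $\mathbf B$ of an arbitrary quiver without loops.

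To a word $\bi=(i_1,\dots,i_r)$ we attach a complex $C_\bi$. It is the direct image of a twisted Koszul complex of the preprojective relations on a vector bundle over a flag variety. Write
\[
\theta_{i_1}\cdots\theta_{i_r}=\sum_{b\in\mathbf B,\ k\in\mathbb Z} m^k_{\bi,b}\,v^k\,b \quad\text{in }\mathbf f .
\]
Theorem \ref{main} gives a unique family of graded equivariant modules $\G_b$ such that
\[
H^k(C_\bi)\cong\bigoplus_b \G_b\langle -k\rangle^{\oplus m^k_{\bi,b}}
\]
for all $\bi$ and $k$. The module $\G_b$ is the associated graded of the Hodge filtration on the $\mathcal D$-module of $b$. It is Cohen--Macaulay and self-dual. Reversing an arrow only tensors it with a determinant, although the $\mathcal D$-module itself undergoes a Fourier transform. These are statements about modules, not only about their classes in $K$-theory. They yield an embedding of $\mathfrak f$ into a split Grothendieck group of coherent sheaves, in which the two parameters remain independent (Corollary \ref{two}).

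Theorem \ref{char} computes the character of $\G_b$. It is obtained by evaluating $b$ in a shuffle algebra with one additional parameter for each arrow. This determines the multiplicity of every irreducible representation of the base change group in every graded piece of the Hodge filtration. For a Dynkin quiver it applies to the intersection cohomology module of every orbit closure.

The passage from Hodge modules to coherent sheaves goes back to Tanisaki \cite{T} for Hecke algebras. It was developed by Cautis, Dodd and Kamnitzer \cite{CDK} for categorical $\mathfrak{sl}_2$-actions. Perlman and Raicu \cite{PR} computed Hodge filtrations for determinantal varieties, which belong to the quiver of type $A_2$. Closest to Section \ref{sec5} is the work of Rim\'anyi \cite{R}, who expressed motivic Chern classes of orbits of Dynkin quivers by a shuffle product. Hennecart \cite{H} proved that the characteristic cycle map is multiplicative. Our shuffle algebra is a normalization of the one attached to preprojective $K$-theoretic Hall algebras, and the limit used to prove injectivity is a standard device there; see \cite{N}. The Tate property in Lemma \ref{tate} is the Hodge analogue of results in \cite{L98}. Hodge modules on quiver spaces are also used in \cite{X} to study Lusztig's symmetries.

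The scope of the paper is limited. The proofs rest on the theorems of Lusztig and Saito, and they do not settle any of the major open conjectures on canonical bases, such as the conjecture that real dual canonical basis elements are cluster monomials. We do not prove that $\G_b$ is indecomposable, and we do not treat non-symmetric Cartan data.

The paper is organized as follows. Section \ref{sec2} constructs the modules $\G_b$. Section \ref{sec3} studies the complexes $C_\bi$. Section \ref{sec4} proves the decomposition theorem. Section \ref{sec5} computes the characters and gives examples.

\section{The modules $\G_b$}\label{sec2}

\subsection{Review of Hodge modules}\label{review}

We work over $\mathbb C$ with right $\mathcal D$-modules, and refer to \cite{S88,S90}. Let $E$ be a vector space, let $Y$ be a smooth variety of dimension $d$, and let $\pi:Y\to E$ be projective. The module $\omega_Y$, with $\gr^F\omega_Y$ concentrated in degree $-d$, underlies a Hodge module of weight $d$. We identify quasi-coherent sheaves on affine spaces with their global sections. We use the following facts.

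\begin{itemize}
\item[(a)] The module $\mathcal H^k\pi_+\omega_Y$ underlies a polarizable Hodge module of weight $d+k$. In the derived category of mixed Hodge modules, the direct image is the direct sum of its shifted cohomology objects.

\item[(b)] The filtered direct image is strict. By Laumon's formula \cite{La},
\[
\gr^F\mathcal H^k\pi_+\omega_Y=H^k\big(Y\times E^*,\ \omega_Y\otimes\Lambda^\bullet T_Y\big).
\]
The differential is contraction with the section $(y,\xi)\mapsto d\pi_y^*\xi$ of $T^*_Y$. The term $\Lambda^jT_Y$ has cohomological degree $-j$ and $F$-degree $j$. Linear functions on $E^*$ have $F$-degree $1$.

\item[(c)] If $\mathcal N\ne0$ underlies a Hodge module on $E$, then $\gr^F\mathcal N$ is a Cohen--Macaulay $\mathbb C[E\times E^*]$-module of dimension $\dim E$.

\item[(d)] The Tate twist satisfies $F_p(\mathcal N(a))=F_{p-a}\mathcal N$ and lowers the weight by $2a$. For Hodge modules $\mathcal N$ and $\mathcal N'$, the space of morphisms of the underlying perverse sheaves carries a mixed Hodge structure. Its Hodge classes of type $(a,a)$ are the morphisms $\mathcal N\to\mathcal N'(a)$ of Hodge modules.
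\end{itemize}

\subsection{Quivers and flags}

Fix a finite quiver without loops, with vertex set $I$ and arrow set $H$. An arrow $h$ goes from $h'$ to $h''$. Let $a_{ij}$ be the number of arrows from $i$ to $j$, and put $i\cdot j=2\delta_{ij}-a_{ij}-a_{ji}$. Let $\mathbf f$ be the associated $\mathbb Q(v)$-algebra of \cite[Chapter 1]{L93}, with generators $\theta_i$ and canonical basis $\mathbf B=\bigsqcup_\nu\mathbf B_\nu$.

Fix an $I$-graded vector space $V$ of dimension $\nu$. Set
\[
E_h=\Hom(V_{h'},V_{h''}),\quad E=\bigoplus_hE_h,\quad n=\dim E,
\]
\[
G=\prod_iGL(V_i),\quad T=(\mathbb C^*)^H .
\]
The torus $T$ acts on $E_h$ by its coordinate $t_h$. The group $G\times T$ acts on $M=E\oplus E^*$. By the trace pairing, $M$ is the space of representations of the double quiver on $V$. Its moment map is
\[
\mu(x,\xi)=\sum_h(x_h\xi_h-\xi_hx_h).
\]

Grade $S=\mathbb C[M]$ by polynomial degree. Let $\mathcal C_\nu$ be the category of finitely generated graded $(G\times T)$-equivariant $S$-modules, with morphisms of degree zero. The functor $\langle j\rangle$ raises all degrees by $j$.

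Let $\bi=(i_1,\dots,i_r)$ be a word of weight $\nu$. Choose a flag $V=V^0\supset\cdots\supset V^r=0$ in which $V^{l-1}/V^l$ is one-dimensional at the vertex $i_l$. Let $B\subset G$ be its stabilizer, let $\mathfrak n$ be the nilradical of $\operatorname{Lie}B$, and put $N=\dim G/B$. Let $E^\bi\subset E$ and $M^\bi\subset M$ be the subspaces preserving the flag. Since there are no loops,
\[
M^\bi=E^\bi\oplus(E^\bi)^\perp .
\]
Put $Y_\bi=G\times^BE^\bi$ and $d_\bi=\dim Y_\bi$. Let $\pi_\bi:Y_\bi\to E$ be the action map, and write $\mathcal N^k_\bi=\mathcal H^k\pi_{\bi+}\omega_{Y_\bi}$.

We recall Lusztig's theorem \cite{L91}, \cite[Chapters 13 and 14]{L93}, in its form over $\mathbb C$; see also \cite{KS}. The simple summands of the modules $\mathcal N^k_\bi$ are indexed by $\mathbf B_\nu$. Denoting them by $\mathcal M_b$, we have
\begin{equation}\label{lus}
\mathcal N^k_\bi\cong\bigoplus_b\mathcal M_b^{\oplus m^k_{\bi,b}},\qquad
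\theta_\bi:=\theta_{i_1}\cdots\theta_{i_r}=\sum_{b,k}m^k_{\bi,b}v^kb .
\end{equation}
The integers $m^k_{\bi,b}$ do not depend on the orientation, and $m^k_{\bi,b}=m^{-k}_{\bi,b}$.

\subsection{The Tate property}

\begin{lem}\label{tate}
Let $f:\mathcal N^k_\bi\to\mathcal N^l_\bj$ be a nonzero morphism of $\mathcal D$-modules. Then $a=\frac12(d_\bj+l-d_\bi-k)$ is an integer, and $f(F_p)\subset F_{p-a}$ for all $p$.
\end{lem}

\begin{proof}
Let $Z=Y_\bi\times_EY_\bj$. Partition $Z$ according to the relative position of the two flags. Each part is a vector bundle over a $G$-orbit of pairs of flags. Such an orbit is an affine space bundle over a flag variety. Hence the odd Borel--Moore homology of each part vanishes, and its homology in degree $2m$ has Hodge type $(-m,-m)$. By the long exact sequences, the same holds for $Z$.

By base change, each $\Ext$ group between the two direct image complexes is a Tate twist of a Borel--Moore homology group of $Z$. By Section \ref{review}(a), the space of morphisms between the perverse sheaves underlying $\mathcal N^k_\bi$ and $\mathcal N^l_\bj$ is a direct summand, as a mixed Hodge structure, of one of these groups. It is therefore of a single type $(a,a)$.

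By Section \ref{review}(d) and the Riemann--Hilbert correspondence, $f$ is a complex linear combination of morphisms of Hodge modules $\mathcal N^k_\bi\to\mathcal N^l_\bj(a)$. These preserve $F$. One of them is nonzero, so the weights agree. This gives $d_\bi+k=d_\bj+l-2a$.
\end{proof}

\subsection{The associated graded functor}\label{functor}

The module $\mathcal N^k_\bi$ and its filtration are $(G\times T)$-equivariant. An element of $\gr^F_p\mathcal N^k_\bi$ of $T$-weight $\prod_ht_h^{c_h}$ is given the degree
\begin{equation}\label{deg}
2p+w-\sum_hc_h,\qquad\text{where } w=d_\bi+k .
\end{equation}
Linear functions on $E$ and on $E^*$ both raise this degree by $1$. We obtain an object $\G(\mathcal N^k_\bi)$ of $\mathcal C_\nu$.

Since $G\times T$ is connected, every morphism of $\mathcal D$-modules between these strongly equivariant modules is equivariant. By Lemma \ref{tate}, it preserves the Hodge filtration when the latter is indexed by $2p+w$. Thus $\G$ is an additive functor on the full additive subcategory generated by the $\mathcal N^k_\bi$. Idempotents split in $\mathcal C_\nu$, so $\G$ extends to direct summands.

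\begin{defn}
For $b\in\mathbf B_\nu$ we set $\G_b=\G(\mathcal M_b)$.
\end{defn}

In other words, all embeddings of $\mathcal M_b$ as a summand induce the same Hodge filtration on it, up to the shift prescribed by the weights. The module $\G_b$ is its associated graded.

Suppose that $\mathcal M_b$ is the intersection cohomology module of a subvariety $X$ with constant coefficients. Its isotypic component in $\mathcal N^k_\bi$ is $IC_X\otimes U$ for a rational Hodge structure $U$. The proof of Lemma \ref{tate} shows that $\operatorname{End}(U)$ has type $(0,0)$. So $U$ has only one Hodge type, and by Hodge symmetry this is a Tate type. Hence our filtration is the usual Hodge filtration of $IC_X$, with $w=\dim X$ in \eqref{deg}.

\section{The complexes $C_\bi$}\label{sec3}

\subsection{Definition}

Let $X_\bi=G\times^BM^\bi$, and let $p:X_\bi\to M$ be the action map, which is projective. We use the same symbol for a representation of $B\times T$ and for the associated vector bundle on $X_\bi$. Since $\mu(M^\bi)\subset\mathfrak n$, the moment map is a section of $\mathfrak n$. Define
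\begin{equation}\label{C}
C_\bi=R\Gamma\big(X_\bi,\ \Lambda^\bullet\mathfrak n^*\otimes\mathcal L_\bi\big),\qquad
\mathcal L_\bi=\det\mathfrak n\otimes(\det E^\bi)^{-1}\langle-N\rangle .
\end{equation}
The differential is contraction with $\mu$. The Koszul generators $\mathfrak n^*$ have cohomological degree $-1$ and internal degree $2$. Each $H^k(C_\bi)$ is an object of $\mathcal C_\nu$.

\begin{prop}\label{kos}
We have $\G(\mathcal N^k_\bi)\cong H^k(C_\bi)\langle k\rangle$.
\end{prop}

\begin{proof}
On $Y_\bi$ there is an exact sequence
\[
0\to E^\bi\to T_{Y_\bi}\to\mathfrak n^*\to0,
\]
where $\mathfrak n^*$ is the pullback of the tangent bundle of $G/B$. Let $s$ be the section of Section \ref{review}(b). Its restriction to the subbundle $E^\bi$ is $\xi\mapsto\xi|_{E^\bi}$. This restriction is a regular section on $Y_\bi\times E^*$, and its zero scheme is $X_\bi$. On $X_\bi$ the section $s$ factors through $\mathfrak n^*$, where it sends the class of $\gamma\in\operatorname{Lie}G$ to
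\[
\langle\xi,\gamma\cdot x\rangle=\operatorname{tr}(\gamma\,\mu(x,\xi)).
\]

Restriction to $X_\bi$, followed by $T_{Y_\bi}\to\mathfrak n^*$, therefore gives an equivariant map from the Koszul complex of $s$ to that of $\mu$. Locally the first complex is the tensor product of the Koszul complex of a regular sequence defining $X_\bi$ with a Koszul complex extending the second. So the map is a quasi-isomorphism.

Finally, $\omega_{Y_\bi}=\det\mathfrak n\otimes(\det E^\bi)^{-1}$. Its $F$-degree is $-d_\bi$, and the exponents of its $T$-weight sum to $-\dim E^\bi$. Formula \eqref{deg} assigns it the degree $-d_\bi+k+\dim E^\bi=k-N$. The Koszul generators $\mathfrak n^*$ contribute degree $2$. The proposition follows.
\end{proof}

\subsection{Change of orientation}\label{orient}

Reverse an arrow $h$, and mark the objects attached to the new quiver by a prime. We identify $M'$ with $M$ by $x'_h=\xi_h$ and $\xi'_h=-x_h$. We identify $T'$ with $T$ by $t'_h=t_h^{-1}$.

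\begin{lem}\label{rev}
We have $C'_\bi\cong C_\bi\otimes\det E_h$.
\end{lem}

\begin{proof}
The identification preserves $\mu$, the subspace $M^\bi$ and the grading of $S$. In $E^\bi$, the summand $E_h^\bi$ is replaced by $(E_h/E_h^\bi)^*$. Hence
\[
(\det E'^{\,\bi})^{-1}=(\det E^\bi)^{-1}\otimes\det E_h .
\]
The last factor is a character of $G\times T$, so it can be taken out of \eqref{C}.
\end{proof}

\subsection{Duality}

\begin{lem}\label{dual}
We have $R\Hom_S(C_\bi,S)\cong C_\bi\otimes\det E\,\langle-n\rangle[-n]$.
\end{lem}

\begin{proof}
Since $\dim X_\bi=N+n$ and $\dim M=2n$, the relative dualizing complex of $p$ is
\[
\det\mathfrak n\otimes\det(M/M^\bi)\,\langle-n\rangle[N-n].
\]
From $M/M^\bi=E/E^\bi\oplus(E^\bi)^*$ we get $\det(M/M^\bi)=\det E\otimes(\det E^\bi)^{-2}$. The dual of the Koszul complex $\Lambda^\bullet\mathfrak n^*$ is
\[
\Lambda^\bullet\mathfrak n^*\otimes\det\mathfrak n\,\langle-2N\rangle[-N].
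\]
The tensor product of these two complexes with $\mathcal L_\bi^{-1}$ is
\[
\Lambda^\bullet\mathfrak n^*\otimes\mathcal L_\bi\otimes\det E\,\langle-n\rangle[-n].
\]
Now apply Grothendieck duality for $p$.
\end{proof}

\section{The canonical basis}\label{sec4}

\subsection{The decomposition theorem}

Let $\Lambda_\nu\subset\mu^{-1}(0)$ be Lusztig's variety of nilpotent representations of the preprojective algebra. For a Cohen--Macaulay module $\mathcal X\in\mathcal C_\nu$ of dimension $n$, put
\[
D\mathcal X=\Ext^n_S(\mathcal X,S)\otimes(\det E)^{-1}\langle n\rangle .
\]

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] For every word $\bi$ of weight $\nu$ and every $k\in\mathbb Z$,
\begin{equation}\label{dec}
H^k(C_\bi)\cong\bigoplus_{b\in\mathbf B_\nu}\G_b\langle-k\rangle^{\oplus m^k_{\bi,b}} .
\end{equation}
\item[(b)] The isomorphisms \eqref{dec} determine the objects $\G_b$ of $\mathcal C_\nu$ up to isomorphism.
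\item[(c)] The module $\G_b$ is Cohen--Macaulay of dimension $n$. It is annihilated by the entries of $\mu$ and supported on $\Lambda_\nu$. Its cycle is the characteristic cycle of $\mathcal M_b$.
\item[(d)] We have $D\G_b\cong\G_b$.
\item[(e)] Reversing an arrow $h$ replaces $\G_b$ by $\G_b\otimes\det E_h$, under the identifications of Section \ref{orient}.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows by applying the functor $\G$ to \eqref{lus} and using Proposition \ref{kos}.

We prove (b). The abelian category $\mathcal C_\nu$ has finite-dimensional morphism spaces, so it is Krull--Schmidt. A nonzero object has a lowest degree, so the shifts act freely on the isomorphism classes of indecomposable objects. Hence the split Grothendieck group of $\mathcal C_\nu$ is a free $\mathbb Z[u^{\pm1}]$-module, where $u$ acts by $\langle1\rangle$. If $(\mathcal X_b)$ is a second family satisfying \eqref{dec}, then summing over $k$ gives
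\[
\sum_b\Big(\sum_km^k_{\bi,b}u^{-k}\Big)\big([\mathcal X_b]-[\G_b]\big)=0\quad\text{for all }\bi .
\]
The elements $\theta_\bi$ span $\mathbf f_\nu$, so the coefficient matrix has rank $|\mathbf B_\nu|$ over $\mathbb Q(u)$. Thus $[\mathcal X_b]=[\G_b]$. By the Krull--Schmidt property, $\mathcal X_b\cong\G_b$.

We prove (c). The module $\G_b$ is a nonzero direct summand of some $\G(\mathcal N^k_\bi)$. It is therefore Cohen--Macaulay of dimension $n$ by Section \ref{review}(c). An entry of $\mu$ is obtained by contracting a global section of $\mathfrak n^*$ with $\mu$, so it acts on the Koszul complex by a null-homotopic map. Every point of $G\cdot M^\bi$ is nilpotent. By (a), $\G_b$ is annihilated by $\mu$ and supported on $\Lambda_\nu$. The statement on cycles holds because the Hodge filtration is a good filtration.

We prove (d). By (a) and (c), $\Ext^j_S(H^k(C_\bi),S)=0$ for $j\ne n$. So the spectral sequence computing $R\Hom_S(C_\bi,S)$ degenerates, and Lemma \ref{dual} gives $DH^{-k}(C_\bi)\cong H^k(C_\bi)$. Since $m^k_{\bi,b}=m^{-k}_{\bi,b}$, the family $(D\G_b)$ satisfies \eqref{dec}. Now apply (b).

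Finally, by Lemma \ref{rev}, the family $(\G_b\otimes\det E_h)$ satisfies \eqref{dec} for the new orientation. So (e) also follows from (b).
\end{proof}

The next consequence can be stated without mentioning $\mathcal D$-modules.

\begin{cor}
Each nonzero $H^k(C_\bi)$ is Cohen--Macaulay of dimension $n$. Moreover, $H^k(C_\bi)=0$ if and only if $v^k$ occurs in no coefficient of $\theta_\bi$ with respect to the canonical basis. In particular, $C_\bi$ has cohomology only in degree zero if and only if $\theta_\bi\in\sum_b\mathbb N\,b$.
\end{cor}

\subsection{The second parameter}

Let $\mathfrak A=\mathbb Z[v^{\pm1},t^{\pm1}]$. By \cite[Sections 4 and 5]{FL}, the integral form ${}_{\mathfrak A}\mathfrak f$ of the two-parameter algebra is the free $\mathfrak A$-module on $\mathbf B$, with the product
\[
x\odot y=t^{[|x|,|y|]}xy,\qquad [i,j]=\delta_{ij}+a_{ij}.
\]
In particular, $\theta_{i_1}\odot\cdots\odot\theta_{i_r}=t^{d_\bi}\theta_\bi$.

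Let $\mathfrak G_\nu$ be the split Grothendieck group of bounded complexes in $\mathcal C_\nu$ with zero differential. It is an $\mathfrak A$-module, with $t$ acting by $\langle1\rangle$ and $v$ by $[1]\langle1\rangle$.

\begin{cor}\label{two}
The assignment $b\mapsto[\G_b]$ defines an injective $\mathfrak A$-linear map ${}_{\mathfrak A}\mathfrak f_\nu\to\mathfrak G_\nu$. It sends $\theta_{i_1}\odot\cdots\odot\theta_{i_r}$ to the class of $\bigoplus_kH^k(C_\bi)[-k]\langle d_\bi\rangle$.
\end{cor}

\begin{proof}
The second statement follows from \eqref{dec} and the symmetry of $m^k_{\bi,b}$ in $k$. An $\mathfrak A$-linear relation among the $[\G_b]$ splits, according to cohomological degree, into $\mathbb Z[t^{\pm1}]$-linear relations. These are trivial, because the characters of the $\G_b$ are linearly independent by Theorem \ref{char} below.
\end{proof}

\section{Characters}\label{sec5}

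\subsection{The shuffle algebra}

Let $\mathcal S_\nu$ be the space of Laurent polynomials over $\mathbb Q(u)[t_h^{\pm1}:h\in H]$ in variables $z_{i,1},\dots,z_{i,\nu_i}$, $i\in I$, which are symmetric in the variables of each colour $i$. Put
\[
\zeta_{ij}(z,w)=\left(\frac{u^{-1}w-uz}{z-w}\right)^{\delta_{ij}}
\prod_{h:i\to j}\left(\frac{z}{t_hw}-u\right)
\prod_{h:j\to i}\left(1-\frac{uw}{t_hz}\right).
\]
The product on $\mathcal S=\bigoplus_\nu\mathcal S_\nu$ is
\[
f*g=\sum f(z')\,g(z'')\prod_{z_{i,a}\in z',\ z_{j,c}\in z''}\zeta_{ij}(z_{i,a},z_{j,c}).
\]
The sum runs over all partitions of the variables into two sets $z'$ and $z''$ of the required weights. The simple poles cancel by symmetry, and the product is associative. Write $1_i$ for the constant $1\in\mathcal S_i$.

We regard the $z_{i,a}$ as the characters of a maximal torus of $G$ on $V$. The character $\ch\mathcal X$ of an object of $\mathcal C_\nu$ is a Laurent series in $u$, which records the degree. Set
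\[
\Delta_\nu=\prod_\epsilon(1-u\epsilon)(1-u\epsilon^{-1}),
\]
where $\epsilon$ runs over the weights $t_hz_{h'',c}/z_{h',a}$ of $E$. By the syzygy theorem, $\Delta_\nu\ch\mathcal X$ belongs to $\mathcal S_\nu$.

\subsection{The character formula}

\begin{thm}\label{char}
There is an injective ring homomorphism $\Phi:\mathbf f\to\mathcal S$ with $\Phi(v)=-u^{-1}$ and $\Phi(\theta_i)=1_i$. For every $b\in\mathbf B_\nu$,
\begin{equation}\label{formula}
\ch\G_b=\Phi(b)/\Delta_\nu ,
\end{equation}
where the right-hand side is expanded in increasing powers of $u$.
\end{thm}

\begin{proof}
Define $\Phi$ on $\mathbf B$ by \eqref{formula}, and extend it linearly along $v\mapsto-u^{-1}$. Taking Euler characteristics in \eqref{dec} gives
\[
\Phi(\theta_\bi)=\Delta_\nu\sum_k(-1)^k\ch H^k(C_\bi).
\]

We compute the right-hand side by the fixed point formula on $G/B$, one internal degree at a time. Let $z_l$ be the character of $V^{l-1}/V^l$. The contribution of the base flag is a product over the pairs $k<l$, with the following factors.

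If $i_k=i_l$, the pair gives the tangent weight $\beta=z_k/z_l$. The line bundle $\mathcal L_\bi$, the Koszul complex and the fixed point denominator together contribute
\[
u^{-1}\beta^{-1}\,\frac{1-u^2\beta}{1-\beta^{-1}}=\frac{u^{-1}z_l-uz_k}{z_k-z_l}.
\]
An arrow $h:i_k\to i_l$ gives a weight $\epsilon=t_hz_l/z_k$ of $E^\bi$. After multiplication by the corresponding factors of $\Delta_\nu$, it contributes $\epsilon^{-1}(1-u\epsilon)=\epsilon^{-1}-u$. An arrow $h:i_l\to i_k$ gives a weight $\epsilon=t_hz_k/z_l$ of $E/E^\bi$, and it contributes $1-u\epsilon^{-1}$.

Summing over the Weyl group $W$ of $G$, we obtain
\begin{equation}\label{word}
\Phi(\theta_\bi)=\sum_{\sigma\in W}\sigma\Big(\prod_{k<l}\zeta_{i_ki_l}(z_k,z_l)\Big)=1_{i_1}*\cdots*1_{i_r}.
\end{equation}
Since the $\theta_\bi$ span $\mathbf f$, the map $\Phi$ is multiplicative.

It remains to prove injectivity. Directly from the definition of $\zeta$,
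\begin{equation}\label{lim}
\lim_{w/z\to0}\frac{\zeta_{ji}(w,z)}{\zeta_{ij}(z,w)}=(-u)^{-i\cdot j}=\Phi(v)^{i\cdot j}.
\end{equation}
Fix a word $\bj$ of weight $\nu$, and number the variables $z_1,\dots,z_r$ so that $z_l$ has colour $j_l$. For $x\in\mathbf f_\nu$ put
\[
\ell_\bj(x)=\lim_{s\to0}\ \frac{\Phi(x)}{\prod_{k<l}\zeta_{j_kj_l}(z_k,z_l)}\bigg|_{z_l=s^l}.
\]
By \eqref{word} and \eqref{lim}, the limit exists. Identifying $v$ with $-u^{-1}$, we have
\[
\ell_\bj(\theta_\bi)=\sum_\sigma\ \prod_{k<l,\ \sigma(k)>\sigma(l)}v^{j_k\cdot j_l},
\]
where $\sigma$ runs over the permutations with $i_{\sigma(k)}=j_k$ for all $k$. By the definition of Lusztig's bilinear form \cite[1.2.3]{L93}, this sum equals $(1-v^{-2})^r(\theta_\bi,\theta_\bj)$. Hence
\[
\ell_\bj(x)=(1-v^{-2})^r(x,\theta_\bj)\quad\text{for all }x\in\mathbf f_\nu .
\]
The form is nondegenerate, so $\Phi(x)=0$ implies $x=0$.
\end{proof}

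\subsection{Positivity}

For a dominant weight $\lambda$ of $G$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$, and let $s_\lambda$ be its character. Expand
\[
\Phi(b)/\Delta_\nu=\sum_{\lambda,\,a,\,\mathbf c}K_b(\lambda,a,\mathbf c)\,s_\lambda\,u^a\prod_ht_h^{c_h}.
\]
Theorem \ref{char} and \eqref{deg} give the following.

\begin{cor}
All the $K_b(\lambda,a,\mathbf c)$ are nonnegative integers. If $\mathcal M_b$ is normalized to have weight $w$, then the multiplicity of $V_\lambda\otimes\prod_ht_h^{c_h}$ in $\gr^F_p\mathcal M_b$ is
\[
K_b\Big(\lambda,\ 2p+w-\sum_hc_h,\ \mathbf c\Big).
\]
For a Dynkin quiver this applies to the intersection cohomology module of every orbit closure $\overline{\mathcal O}$, with $w=\dim\mathcal O$.
\end{cor}

\begin{ex}
Let the quiver consist of $m\ge1$ arrows from $i$ to $j$, and let $\nu=i+j$. Then
\[
\Phi(\theta_i\theta_j)=\prod_\epsilon(\epsilon^{-1}-u),\qquad \Phi(\theta_j\theta_i)=\prod_\epsilon(1-u\epsilon^{-1}).
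\]
The corresponding modules are $\mathbb C[E]\otimes(\det E)^{-1}$ and $\mathbb C[E^*]$.
\end{ex}

\begin{ex}
For the same quiver, let $\bi=(i,j,i)$ and $m\ge2$. The map $\pi_\bi$ is a small resolution of the variety of $m\times2$ matrices of rank at most one, so $b=\theta_i\theta_j\theta_i$ lies in $\mathbf B$. Here $X_\bi$ is the total space of $\mathcal O(-1)^{\oplus2m}$ over $\mathbb P^1$, and $\mathcal L_\bi=\mathcal O(m-2)\langle-1\rangle$. The moment map is the fibrewise quadratic form $\sum_hx_h\xi_h$. Let $Q\subset\mathbb P^{2m-1}$ be the quadric that it defines. As a graded $S$-module,
\[
\G_b\cong\bigoplus_{a\ge0}H^0\big(\mathbb P^1\times Q,\ \mathcal O(m-2+a,\ a)\big),
\]
with the $a$-th summand in degree $a-1$. This is a self-dual Cohen--Macaulay module of rank one on the cone over $\mathbb P^1\times Q$.
\end{ex}

\end{document}
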